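\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HG}{H_G^*}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Folded spheres with $(\Z_2)^r$-action and syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R91; secondary 13D02, 55N91, 57S25}

\begin{abstract}
We give a short proof of V.~Puppe's theorem that every syzygy order $k<r/2$
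occurs in the equivariant cohomology, with $\F_2$-coefficients, of a closed
$(\Z_2)^r$-manifold. In place of big polygon spaces we use a linear sphere,
folded along two level sets of an invariant function. The function is a sum of
functions of one variable, and its saddle points form a Koszul complex.
The proof needs only one Mayer--Vietoris sequence and elementary Morse theory.
\end{abstract}

\maketitle

\section{Introduction}

Allday, Franz and Puppe showed that Poincar\'e duality restricts the syzygies
which can appear in equivariant cohomology. They treated tori in \cite{AFP1} and
$p$-tori in \cite{AFP2}. For $G=(\Z_2)^r$ and coefficients in $\F_2$ their bound
reads as follows.

\begin{theorem}\label{bound}
If the equivariant cohomology of a closed $G$-manifold is not free over
$H^*(BG)$, then it is not a $k$-th syzygy for any $k\ge r/2$.
\end{theorem}

For tori, Franz \cite{Franz} proved that the bound cannot be improved, by means
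of his `big polygon spaces'. Puppe \cite[Thm.~1.2]{Puppe} used their real
versions to obtain the corresponding result for $G$. This note contains a new
proof of it (see Theorem~\ref{HN} and Corollary~\ref{order}).

\begin{theorem}\label{main}
For all integers $k$, $r$ with $0\le k<r/2$ there is a closed orientable smooth
$(\Z_2)^r$-manifold $N$ whose equivariant cohomology $\HG(N;\F_2)$ is a $k$-th,
but not a $(k+1)$-th syzygy over $H^*(BG;\F_2)$.
\end{theorem}

The earlier proofs known to us all pass through the equivariant cohomology of
big polygon spaces. In \cite{Puppe} it is computed by an induction over
hyperplane sections of a product of spheres, which involves their Hessians,
Smith theory, Gysin maps and several auxiliary actions of $(\Z_2)^{r+1}$.
In \cite{Franz} it is obtained from a Morse--Bott function on the complement,
equivariant homology and Poincar\'e--Alexander--Lefschetz duality; these examples
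are carried over to $p$-tori in \cite{AFP2}. Starting from such computations,
Franz and Huang \cite{FH} found the syzygy order for every generic length vector.
Chaves \cite{Chaves} gave a criterion for syzygies in terms of the orbit space,
which again rests on equivariant duality.

Here we separate the task of producing a module from that of producing a closed
manifold. By folding a closed $G$-manifold, the relative cohomology of \emph{any}
two regular sublevel sets of an invariant function can be made a direct summand
in the cohomology of another closed manifold (Theorem~\ref{fold}). We are
therefore free to choose a function whose Morse theory can be read off from a
single variable. No other group acts, and neither equivariant homology nor
duality is used.

Several ingredients are borrowed. It is Franz's discovery
\cite[Sec.~5]{Franz} that the kernel and cokernel of one Koszul differential are
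the modules to aim for. A sum function with critical points indexed by subsets,
a Mayer--Vietoris sequence along a level set and computation by restriction to
the fixed points all occur in \cite{Puppe}. What we add is the folding
construction and the function to which it is applied.

\section{Basic definitions and general results}

Throughout, $G=(\Z_2)^r$ with $r\ge1$, manifolds and actions are smooth, and
cohomology has coefficients in $\F_2$. We write
$R=H^*(BG)=\F_2[t_1,\dots,t_r]$, where $t_\nu$ is the Euler class of the sign
representation of the $\nu$-th factor. Degree shifts are ignored in isomorphisms
of $R$-modules.

A \emph{$j$-th syzygy} is a finitely generated $R$-module $L$ which fits into an
exact sequence $0\to L\to L^1\to\dots\to L^j$, where $L^1,\dots,L^j$ are free of
finite rank. For $j=0$ this is no condition.

Let $\Lambda^j$ be the free $R$-module with basis $e_J$, where
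$J\subset\{1,\dots,r\}$ and $|J|=j$; so $\Lambda^j=0$ for $j<0$. The Koszul
resolution is the exact sequence
\begin{equation}\label{koszul}
0\to\Lambda^0\xrightarrow{d^0}\Lambda^1\to\cdots\xrightarrow{d^{r-1}}\Lambda^r
\to\F_2\to0,
\qquad d\,e_J=\sum_{\nu\notin J}t_\nu\,e_{J\cup\{\nu\}} .
\end{equation}
For $j\ge0$ put $K_j=\Lambda^{r-j}/d\Lambda^{r-j-1}$. Thus $K_0=\F_2$, $K_r=R$
and $K_{r+1}=0$, and
\begin{equation}\label{kercoker}
\coker d^j=K_{r-j-1},\qquad \ker d^j\cong K_{r-j+1}\qquad\text{for }0\le j<r.
\end{equation}

\begin{lemma}\label{syz}
Let $0\le k<r$, and let $L$ be a finite direct sum of modules $K_j$ with
$j\ge k$, among which $K_k$ occurs. Then $L$ is a $k$-th, but not a $(k+1)$-th
syzygy.
\end{lemma}

\begin{proof}
For $1\le j\le r$ the exact sequence
$0\to K_j\to\Lambda^{r-j+1}\to\dots\to\Lambda^r$ exhibits $K_j$ as a $j$-th
syzygy. So $L$ is a $k$-th syzygy. In the free resolution
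$\Lambda^0\to\dots\to\Lambda^{r-k}$ of $K_k$ all maps vanish modulo
$(t_1,\dots,t_r)$, whence $\Tor^R_{r-k}(L,\F_2)\neq0$. But by Hilbert's syzygy
theorem a $(k+1)$-th syzygy has projective dimension at most $r-k-1$.
\end{proof}

We use two standard facts about a smooth function $\Phi$ on a closed manifold.

\begin{itemize}
\item[(M1)] Let $\Phi$ be $G$-invariant, and let $a<b$ be regular values.
Suppose that the critical points $p$ in $\Phi^{-1}[a,b]$ are non-degenerate,
fixed by $G$ and on the same level. Then $\{\Phi\le b\}$ deformation retracts
equivariantly onto $\{\Phi\le a\}$ with one disc $D(W_p)$ attached along its
boundary for each $p$. Here the representation $W_p$ is the negative eigenspace
of the Hessian at $p$ (see \cite[\S4]{Wasserman}).
\item[(M2)] Let $a<b<c$ be regular values. Suppose that the critical points in
$\Phi^{-1}[a,b]$ and in $\Phi^{-1}[b,c]$ are non-degenerate, lie on one level
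each, and have index $j$ and $j+1$ respectively. If their ascending and
descending manifolds meet transversally, then the matrix of the connecting map
\[
H^j(\{\Phi\le b\},\{\Phi\le a\})\to H^{j+1}(\{\Phi\le c\},\{\Phi\le b\})
\]
counts the gradient lines between the critical points modulo $2$
(see \cite[\S7]{Milnor}).
\end{itemize}

The next result supplies the closed manifolds. For $a<b$ consider the cubic
\[
h(w)=\frac{a+b}{2}+\frac{b-a}{4}\,(w^3-3w).
\]
It increases up to $h(-1)=b$, decreases to $h(1)=a$, and then increases again.

\begin{theorem}\label{fold}
Let $M$ be a closed $G$-manifold, and let $a<b$ be regular values of an
invariant smooth function $F\colon M\to\R$. Then
\[
N=\{(z,w)\in M\times\R;\ F(z)=h(w)\}
\]
is a closed $G$-manifold, orientable if $M$ is, and as $R$-modules
\[
\HG(N)\cong\HG(M)\oplus\HG(\{F\le b\},\{F\le a\})
\oplus\HG(\{F\ge a\},\{F\ge b\}).
\]
\end{theorem}

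\begin{proof}
The critical values of $h$ are regular values of $F$, so $N$ is a regular level
set of $F(z)-h(w)$ in $M\times\R$, where $G$ acts trivially on $\R$. It is
compact because $h$ is proper. This proves the first assertions.

The manifold $N$ is the common boundary of $A=\{F(z)\le h(w)\}$ and
$B=\{F(z)\ge h(w)\}$. Let $\pi$ denote the projection to $M$. Cut $A$ into
\[
A^+=A\cap\{w\ge1\}\quad\text{and}\quad A^-=A\cap\{w\le1\}
\]
along $A^0=\{F\le a\}\times\{1\}$. This slice is bicollared, since $1$ is a
regular value of $w$ on both $A$ and $N$.

Choose $w_0\ge1$ with $h(w_0)\ge\max F$. Moving $w$ linearly to $w_0$ deforms
$A^+$ equivariantly onto $M\times\{w_0\}$. Hence the composition
$\HG(M)\xrightarrow{\pi^*}\HG(A)\to\HG(A^+)$ is an isomorphism, and
\[
\HG(A)=\pi^*\HG(M)\oplus\HG(A,A^+).
\]
Moving $w$ linearly to $-1$ deforms $A^-$ equivariantly onto
$\{F\le b\}\times\{-1\}$, because $h(w)$ does not decrease on the way. So $\pi$
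restricts to $G$-homotopy equivalences $A^-\to\{F\le b\}$ and
$A^0\to\{F\le a\}$. With excision we get
\[
\HG(A,A^+)\cong\HG(A^-,A^0)\cong\HG(\{F\le b\},\{F\le a\}).
\]
Replacing $(F,a,b,w)$ by $(-F,-b,-a,-w)$ interchanges $A$ and $B$. Therefore also
\[
\HG(B)\cong\pi^*\HG(M)\oplus\HG(\{F\ge a\},\{F\ge b\}).
\]
In the Mayer--Vietoris sequence of $M\times\R=A\cup B$, the map
$\HG(M)\to\HG(A)\oplus\HG(B)$ is the diagonal embedding into the two copies of
$\HG(M)$. It is injective, so $\HG(N)$ is its cokernel, which is the stated sum.
\end{proof}

\begin{remark}
Geometrically, $N$ is $M$ with a Z-shaped pleat: the projection $N\to M$ has
three sheets over $\{a<F<b\}$ and one over $\{F<a\}\cup\{F>b\}$. The cubic $h$
is the familiar model for a cancelling pair of critical points. We know of no
reference for Theorem~\ref{fold}, but it is elementary and may well have been
noticed in other contexts.
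\end{remark}

\section{The manifolds}

Let the $\nu$-th factor of $G$ act on $\C^r$ by conjugating the coordinate
$z_\nu$, and let $M=\C^r\cup\{\infty\}=S^{2r}$. Then $M^G=\R^r\cup\{\infty\}$,
and $\HG(M)\cong R^2$ by the Thom isomorphism. Define
\[
P(z)=z^3-3z+8r,\qquad f(z)=\frac{(8r+2)^2-|P(z)|^2}{64r}\qquad(z\in\C).
\]
The constants are chosen so that
\begin{equation}\label{values}
f(-1)=0,\qquad f(1)=1,\qquad f>r+\tfrac12\ \text{ at the roots of }P.
\end{equation}
The function $f(z_1)+\dots+f(z_r)$ on $\C^r$ is invariant and tends to $-\infty$
at infinity. Choose a smooth non-decreasing function $\chi\colon\R\to\R$ which
is the identity on $[-1,\infty)$ and constant on $(-\infty,-2]$. Then
\[
F(z_1,\dots,z_r)=\chi\bigl(f(z_1)+\dots+f(z_r)\bigr)
\]
is constant near $\infty$, so it extends to an invariant smooth function on $M$.
Near the compact set $Y=F^{-1}[-\frac12,r+\frac12]\subset\C^r$ the cut-off has no
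effect.

Theorem~\ref{fold} involves both sublevel and superlevel sets. To treat them
together, let $(\Phi,\varphi,u,v)$ stand for either of
\[
(F,\ f,\ -1,\ 1)\qquad\text{and}\qquad(r-F,\ 1-f,\ 1,\ -1).
\]
In both cases $\varphi(u)=0$, $\varphi(v)=1$, $Y=\Phi^{-1}[-\frac12,r+\frac12]$,
and $\Phi=\sum_\nu\varphi(z_\nu)$ near $Y$. For $J\subset\{1,\dots,r\}$ with
complement $\bar J$, let $p_J\in M^G$ be the point with $z_\nu=v$ for $\nu\in J$
and $z_\nu=u$ for $\nu\in\bar J$.

\begin{lemma}\label{crit}
The critical points of $\Phi$ in $Y$ are the points $p_J$, and $\Phi(p_J)=|J|$.
They are non-degenerate, and the negative eigenspace of the Hessian at $p_J$ is
$W_J=\R^J\oplus(i\R)^{\bar J}$.
\end{lemma}

\begin{proof}
A point of $Y$ is critical if and only if each coordinate is critical for $f$,
that is, a root of $P$ or of $P'=3(z^2-1)$. By \eqref{values}, a root of $P$
among these coordinates would force $F>r+\frac12$. This leaves the $p_J$.
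From $P(\pm1+\zeta)=P(\pm1)\pm3\zeta^2+\zeta^3$ and $P(\pm1)>0$ we get
\[
f(\pm1+x+iy)=f(\pm1)\mp c_\pm(x^2-y^2)+\text{higher order terms},\qquad c_\pm>0.
\]
So $u$ and $v$ are non-degenerate saddles of $\varphi$, with negative directions
$i\R$ and $\R$ respectively.
\end{proof}

Put $M_j=\{\Phi\le j+\frac12\}$ for $-1\le j\le r$, and
$C^j=\HG(M_j,M_{j-1})$ for $0\le j\le r$. Let $\delta^j\colon C^j\to C^{j+1}$ be
the connecting map of the triple $(M_{j+1},M_j,M_{j-1})$.

\begin{proposition}\label{complex}
$(C^*,\delta)$ is isomorphic to the Koszul complex $(\Lambda^*,d)$.
\end{proposition}

\begin{proof}
By (M1), $C^j$ is free over $R$ on the Thom classes $e_J$ of the discs $D(W_J)$
with $|J|=j$. Taking fixed points in (M1), we see that
\[
\HG(M_j^G,M_{j-1}^G)=R\otimes H^*(M_j^G,M_{j-1}^G)
\]
is free on the classes $\epsilon_J$ of the $j$-dimensional discs $D(\R^J)$. The
restriction $\rho$ to the fixed point set is given by the Euler class of
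$(i\R)^{\bar J}$:
\[
\rho(e_J)=t_{\bar J}\,\epsilon_J,\qquad\text{where }
t_{\bar J}=\prod_{\nu\notin J}t_\nu .
\]
In particular, $\rho$ is injective.

On $Y^G\subset\R^r$ the Euclidean gradient flow of $\Phi$ is a product of
one-dimensional flows $\dot x=\varphi'(x)$. On the real line $u$ is a local
minimum of $\varphi$ and $v$ a local maximum. The interval between them is a
single gradient line, since neither $P$ nor $P'$ vanishes on $(-1,1)$. Thus along
an ascending gradient line from $p_J$ to $p_{J'}$ each coordinate either is
constant or runs from $u$ to $v$. For $|J'|=|J|+1$ there is consequently exactly
one such line if $J\subset J'$, and none otherwise. Transversality holds because
it holds in each factor. So (M2), applied to $M^G$, gives
$\delta\epsilon_J=\sum_{\nu\notin J}\epsilon_{J\cup\{\nu\}}$. As $\rho$ commutes
with connecting maps,
\[
\rho(\delta e_J)=t_{\bar J}\sum_{\nu\notin J}\epsilon_{J\cup\{\nu\}}
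=\rho\Bigl(\sum_{\nu\notin J}t_\nu\,e_{J\cup\{\nu\}}\Bigr).
\]
Since $\rho$ is injective, $\delta$ is the differential in \eqref{koszul}.
\end{proof}

\begin{corollary}\label{two}
For $0\le j<r$ one has $\HG(M_{j+1},M_{j-1})\cong K_{r-j-1}\oplus K_{r-j+1}$.
\end{corollary}

\begin{proof}
The triple $(M_{j+1},M_j,M_{j-1})$ gives an exact sequence
\[
0\to\coker\delta^j\to\HG(M_{j+1},M_{j-1})\xrightarrow{\ q\ }\ker\delta^j\to0 .
\]
By Proposition~\ref{complex} and \eqref{kercoker} it remains to split $q$. As
$\ker\delta^0=0$, we may assume $j\ge1$. The connecting map
\[
\partial\colon C^{j-1}\to\HG(M_{j-1})\to H_G^{*+1}(M_{j+1},M_{j-1})
\]
of the triple $(M_{j+1},M_{j-1},M_{j-2})$ satisfies $q\partial=\delta^{j-1}$. The
kernel of $\delta^{j-1}$ is zero for $j=1$. For $j\ge2$ it is the image of
$\delta^{j-2}$, which comes from $\HG(M_{j-2})$ and therefore maps to zero in
$\HG(M_{j-1})$. Hence $\partial$ descends to
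$C^{j-1}/\ker\delta^{j-1}\cong\ker\delta^j$, where it is a section of $q$.
\end{proof}

Let $0\le k<r$. By Lemma~\ref{crit}, $a=k-\frac12$ and $b=k+\frac32$ are regular
values of $F$. Folding along them we obtain the closed orientable $G$-manifold
\begin{equation}
N_k=\bigl\{(z,w)\in S^{2r}\times\R;\ 2F(z)=w^3-3w+2k+1\bigr\}
\end{equation}
of dimension $2r$.

\begin{theorem}\label{HN}
For $0\le k<r$ there is an isomorphism of $R$-modules
\[
\HG(N_k)\cong R^2\oplus K_{r-k-1}\oplus K_{r-k+1}\oplus K_k\oplus K_{k+2}.
\]
\end{theorem}

\begin{proof}
We identify the three summands in Theorem~\ref{fold}. The first is
$\HG(M)\cong R^2$. The second is given by Corollary~\ref{two} with $\Phi=F$ and
$j=k$, and the third by the same corollary with $\Phi=r-F$ and $j=r-k-1$.
\end{proof}

\begin{corollary}\label{order}
If $0\le k<r/2$, then $\HG(N_k)$ is a $k$-th, but not a $(k+1)$-th syzygy.
\end{corollary}

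\begin{proof}
The inequality $k<r/2$ says precisely that $r-k-1\ge k$. Since $R=K_r$,
Lemma~\ref{syz} applies.
\end{proof}

This proves Theorem~\ref{main}.

\begin{remark}
(1) For arbitrary $0\le k<r$ the same argument shows that the syzygy order of
$\HG(N_k)$ is $\min(k,r-k-1)$. The two sides of the fold contribute complementary
orders, which makes the bound in Theorem~\ref{bound} visible in these examples.

(2) The factor $t_\nu$ in the differential stems from a gradient line which lies
in the mirror of a reflection and joins two critical points of the same index.
Such lines are known in Morse theory as boundary-obstructed trajectories, see
\cite[\S2.4]{KM}; compare also \cite{BLL} for reflections.

(3) For $r=2k+1$ the real big polygon space used in \cite{Puppe} has dimension
$2r-2$, so our examples are slightly larger. The further results of \cite{Puppe}
on polygon and chain spaces are not needed for Theorem~\ref{main}, and we do not
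reprove them.
\end{remark}

\begin{example}
For $r=3$ and $k=1$ we have $K_1\cong\mathfrak m=(t_1,t_2,t_3)$ and $K_3=R$. So
the $6$-manifold $N_1$ has $\HG(N_1)\cong R^4\oplus\mathfrak m\oplus\mathfrak m$,
a torsion-free module which is not free. For $r=5$ and $k=2$ we get the
$10$-manifold $N_2$ with
$\HG(N_2)\cong R^2\oplus K_2\oplus K_2\oplus K_4\oplus K_4$, a second syzygy
which is not a third one.
\end{example}

\end{document}
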